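\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}

\begin{document}

\title[The degree of the s.o.s. approximation]{The degree of the sum of squares approximation of a given nonnegative polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasserre proved that a nonnegative polynomial $f$ becomes a sum of squares when $\epsilon\sum_{k\le r}\sum_j x_j^{2k}/k!$ is added, provided that $r$ is large. We study the least such $r$ for each individual $f$. With $L=\log(1/\epsilon)$, the ratio $(\log r)/L$ always has a limit, given by a local invariant of $f$, and every rational number in $[0,1/2]$ occurs. In two variables, $r\sim L/\log L$ for every $f$ that is not a sum of squares. In three variables, under a condition at infinity that cannot be dropped, such an $f$ has exactly three possible behaviours: $r\sim L/\log L$, $r\asymp L^2$, or a power law in $1/\epsilon$. The real and complex bad points of $f$ in Hilbert's 17th problem decide between them.
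\end{abstract}

\maketitle

\section{Introduction}

A nonnegative polynomial need not be a {\it sum of squares} (s.o.s.), but it is always a limit of s.o.s. polynomials in the $l_1$-norm of coefficients \cite{berg}. Lasserre \cite[Theorem 4.1]{lasserre} made this explicit: if $f\ge0$ on $\R^n$ and $\epsilon>0$, then
\begin{equation}\label{pert}
f+\epsilon\,\Theta_r,\qquad\mbox{where}\quad \Theta_r:=\sum_{k=0}^r\sum_{j=1}^n\frac{x_j^{2k}}{k!},
\end{equation}
is s.o.s. for some $r$. The least such $r$, which we denote by $r_f(\epsilon)$, fixes the size of the semidefinite program that finds the certificate. Lasserre's proof is by compactness and gives no estimate for it. For a variant on the cube see \cite{netzer}.

The closest quantitative result is due to Klep, Magron and Sch\"otz \cite{kms}. For the larger perturbation $\sum_{k\le r}|x|^{2k}/(k!)^t$ with $t<1$, they show that $r=O(\epsilon^{-1/(1-t)})$ suffices. They leave open the weight $t=1$ of (\ref{pert}). On compact sets, sharp worst-case degrees of Putinar certificates were found recently \cite{blom,zhao}, and Zhao and Gan \cite{zhao} also obtained the worst-case order $\epsilon^{-1/4}$ on the torus. A given polynomial may behave much better than the worst case. For instance, Bach and Rudi \cite{bach} proved exponential convergence for trigonometric polynomials under a nondegeneracy condition at the minimizers.
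\vspace{0.1cm}

{\bf Contribution.}
We relate the growth of $r_f(\epsilon)$, for each {\it individual} $f$, to the algebra of $f$. Let $f$ be nonnegative and not s.o.s., and put $L:=\log(1/\epsilon)$.

With no further hypothesis, we show that $r_f(\epsilon)=\epsilon^{-2/\kappa(f)+o(1)}$ for a local invariant $\kappa(f)\in[4,\infty]$, which takes every rational value $\ge4$. It is infinite exactly when $f$ is a sum of squares of formal power series at each real zero, and then $r_f(\epsilon)$ is bounded by a power of $L$ (Theorem \ref{main1}).

We then find the exact orders in the logarithmic range. In two variables, $r_f(\epsilon)\sim L/\log L$ for {\it every} such $f$. In three variables, assume that $f$ is regular at infinity, as it is when its leading form is positive definite. Then the following list is complete, and each case occurs (Theorem \ref{main2}; the terms are defined in \S\ref{notation}).
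\[
\begin{array}{l|l}
\mbox{no bad point} & r_f(\epsilon)\sim L/\log L\\
\mbox{a bad point, but formally s.o.s.} & r_f(\epsilon)\asymp L^2\\
\mbox{not formally s.o.s.} & r_f(\epsilon)=\epsilon^{-2/\kappa(f)+o(1)},\quad\kappa(f)<\infty
\end{array}
\]
The same list is complete in any dimension if $f$ has finitely many real zeros. Although (\ref{pert}) concerns real positivity, a {\it nonreal} point can change the order of $r_f(\epsilon)$ (Example \ref{circles}).

The proofs have three ingredients:

- {\bf averaging} of local certificates against a squared kernel, in the spirit of the kernel methods of \cite{fang,kms};

- a {\bf partition of unity} by denominators, modelled on Scheiderer's local-global principle \cite{surfaces};

- {\bf propagation of smallness} from real to complex zeros, which makes quantitative an obstruction of Benoist \cite{benoist}.

We also truncate analytic certificates and bound their size by semi-algebraicity. Both devices appear in \cite{zhao}.

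\section{Notation and definitions}\label{notation}

Let $\A=\R[x_1,\ldots,x_n]$, let $\Sigma\subset\A$ be the cone of s.o.s. polynomials, and write $p\preceq q$ for $q-p\in\Sigma$. We often use that $\Sigma$ is closed in each bounded degree. The Euclidean or Hermitian norm is $|\cdot|$, the cube $[-M,M]^n$ is $B_M$, and $\fm_a$ is the maximal ideal of a point $a$. Put
\[
\|p\|_1:=\sum_\alpha|p_\alpha|,\qquad
\|p\|_*:=\sum_\alpha|p_\alpha|\sqrt{|\alpha|!},\qquad
\Phi_N(x):=1+\sum_{j=1}^nx_j^{2N}.
\]
Throughout, $f\in\A$ is nonnegative of degree $2d\ge2$. Positive constants $c,C,K$ may depend on $f$ and change from line to line. For $r\ge d$, let $\epsilon_r$ be the least $\epsilon\ge0$ with $f+\epsilon\Theta_r\in\Sigma$. If $f\notin\Sigma$, then $r_f(\epsilon)\to\infty$ as $\epsilon\downarrow0$, and for small $\epsilon$,
\begin{equation}\label{invert}
\epsilon_r\le\epsilon<\epsilon_{r-1}\qquad\mbox{with }r=r_f(\epsilon).
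\end{equation}

We call $f$ {\it formally s.o.s.} if it is a finite sum of squares in $\R[[x-a]]$ for every $a\in\R^n$. This is automatic where $f(a)>0$. A {\it denominator} of $f$ is a $p\in\A$ with $p^2f\in\Sigma$. A {\it bad point} of $f$ is a common zero in $\C^n$ of all denominators; see \cite{benoist} for the history of this notion. A polynomial without bad points is formally s.o.s. We call $f$ {\it regular at infinity} if some denominator has a positive definite leading form. This holds if $f$ itself has a positive definite leading form (Lemma \ref{elliptic}).

From \cite{bcr} we use the Positivstellensatz, Tarski's transfer principle, semi-algebraic choice, and two facts on growth.

(S1) A semi-algebraic function that is bounded on the bounded subsets of its domain is at most $C(1+|x|)^K$.

(S2) As $h\downarrow0$, a nonnegative semi-algebraic function of $h$ is eventually zero or is asymptotic to some $ch^\mu$.

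We also need two results of Scheiderer, \cite[Theorem 4.8]{local} and \cite[Corollary 3.12]{surfaces}, in the following form.

\begin{theorem}\label{sch}
Let $g\in\A$ be nonnegative on $\R^n$.

{\rm (i)} For each prime ideal $\fp$ of height two there is $s\notin\fp$ with $s^2g\in\Sigma$.

{\rm (ii)} If $n=2$, then $(1+|x|^2)^kg\in\Sigma$ for some $k$.
\end{theorem}

\section{Preliminaries}

\begin{lemma}\label{dom}
If $\deg p\le2r$, then $\pm p\preceq\|p\|_1\Phi_r$ and $\pm p\preceq\|p\|_*\Theta_r$.
\end{lemma}
\begin{proof}
Hurwitz \cite{hurwitz} showed that $kx^{2\beta}\preceq\sum_j\beta_jx_j^{2k}$ if $|\beta|=k$. So for $|\beta|\le r$ we have $x^{2\beta}\preceq|\beta|!\,\Theta_r$ and, using an extra variable set to $1$, $x^{2\beta}\preceq\Phi_r$. Write $\alpha=\beta+\gamma$ with $|\beta|,|\gamma|\le\lceil|\alpha|/2\rceil$. It remains to note that $\pm2x^\alpha\preceq x^{2\beta}+x^{2\gamma}$ and $\lceil k/2\rceil!\le\sqrt{k!}$.
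\end{proof}

The next quantity measures how far $f$ is from s.o.s. at a point $a\in\R^n$ and a scale $0<h\le1$. For $N\ge d$ put
\[
\delta_N(a,h):=\min\{\delta\ge0\ \vert\ f(a+hy)+\delta\,\Phi_N(y)\mbox{ is s.o.s. in }y\}.
\]
This function of $(a,h)$ is semi-algebraic. By Lemma \ref{dom},
\begin{equation}\label{crude}
\begin{gathered}
\delta_N(a,h)\le\|f(a+h\,\cdot)\|_1\le C(1+\|a\|_\infty)^{2d},\\
\delta_{N'}\le(n+1)\,\delta_N\quad\mbox{for }N'\ge N.
\end{gathered}
\end{equation}
Call $\kappa\ge0$ {\it admissible} if there is an $N$ such that, for every $M$,
\[
\sup_{a\in B_M}\delta_N(a,h)=O(h^\kappa)\qquad\mbox{as }h\downarrow0.
\]
We define $\kappa(f)\in[0,\infty]$ as the supremum of the admissible numbers.

An {\it analytic certificate} at $a$, of radius $\rho$ and size $S$, is a finite vector $g$ of holomorphic functions on the polydisc $\|y\|_\infty<\rho$, with real Taylor coefficients, such that $|g|\le S$ and $f(a+y)=\sum_ig_i(y)^2$.

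\begin{lemma}\label{analytic}
If such a certificate exists, $N\ge2d$ and $h\le\rho/2$, then $\delta_N(a,h)\le4^nS^2(2h/\rho)^N$.
\end{lemma}
\begin{proof}
The Taylor coefficients of $g(hy)$ have norm at most $S(h/\rho)^{|\alpha|}$. Let $P$ be its Taylor polynomial of degree $N$. Then $|P|^2-f(a+hy)$ consists of the terms of $|P|^2$ of degree $>N$. Its $l_1$-norm is at most $S^2(2h/\rho)^N\sum_{\alpha,\beta}2^{-|\alpha|-|\beta|}$, and Lemma \ref{dom} applies.
\end{proof}

The next three lemmas serve for lower bounds on $r_f(\epsilon)$.

\begin{lemma}\label{growth}
Let $r\ge1$, and let $q$ be a vector of real polynomials with $|q|^2\le S^2\Theta_r$ on $\R^n$. Then for $a\in B_M$, $z\in\C^n$ and all $\alpha$,
\[
|\partial^\alpha q(a)|\le C_MS\,r^{n/2}(2\sqrt r)^{|\alpha|},\qquad
|q(z)|\le CS\,r^{n/2}e^{2n\sqrt r\|z\|_\infty}.
\]
This applies with $S^2=1+\|f\|_*$ if $|q|^2=f+\epsilon\Theta_r$, $r\ge d$ and $\epsilon\le1$.
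\end{lemma}
\begin{proof}
We have $\deg q\le r$, and $\|q\|\le CS$ in $L^2(e^{-2|x|^2}dx)$. Expansion in Hermite polynomials gives $\|\partial_jp\|\le2\sqrt r\|p\|$ when $\deg p\le r$. Sobolev's inequality $|p(a)|\le C_M\sum_{|\beta|\le n}\|\partial^\beta p\|$ now yields the first bound. Summing the Taylor series at $0$ yields the second.
\end{proof}

\begin{lemma}\label{trunc}
Let $\deg F\le2N$ and $0<\eta\le1\le S$. Let $q$ be a vector of real polynomials such that, on $B_1$,
\[
|q|\le S,\qquad \big|F-|q|^2\big|\le\eta,\qquad|\partial^\alpha q|\le\eta\quad\mbox{for }|\alpha|=N+1.
\]
Then $F+CS\eta\,\Phi_N\in\Sigma$, where $C$ depends only on $n$ and $N$.
\end{lemma}
\begin{proof}
The Taylor polynomial $P$ of $q$ of degree $N$ satisfies $|q-P|\le C\eta$ on $B_1$. So $F-|P|^2$ is $O(S\eta)$ on $B_1$, hence also in $l_1$-norm. Use Lemma \ref{dom}.
\end{proof}

\begin{lemma}\label{loj}
Let $V$ be a subspace of a finite-dimensional commutative real algebra with a Euclidean norm. If an element $b$ is not a sum of squares of elements of $V$, there are $c,K>0$ such that, for all finite families $v_i\in V$,
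\[
\Big\|b-\sum v_i^2\Big\|\ge c\Big(1+\sum\|v_i\|^2\Big)^{-K}.
\]
\end{lemma}
\begin{proof}
Let $(e_j)$ be a basis of $V$. The function $G\mapsto\|b-\sum G_{jk}e_je_k\|^{-1}$ is continuous and semi-algebraic on the closed cone of positive semidefinite matrices. Apply (S1).
\end{proof}

The main work lies in three propositions, proved in \S\S\ref{pfpatch}--\ref{pfobs}. The first passes from local certificates to a global one.

\begin{prop}\label{patch}
There is a $C$, depending only on $f$, with the following property. Let $N\ge\max(d,4)$ and $h,\delta\in(0,1]$, and suppose that $\delta_N(a,h)\le\delta\,\Phi_N(a/N)$ for all $a\in\R^n$. Then
\[
\epsilon_r\le CN\delta+2^{-r}\qquad\mbox{for all }r\ge C(N/h)^2.
\]
\end{prop}

The second controls local certificates uniformly, even along an unbounded zero set.

\begin{prop}\label{uniform}
Suppose that $f\in\Sigma+\fm_a^k$ for all $a\in\R^n$ and all $k$. Then there are $C,K$ such that at every $a\in\R^n$ there is an analytic certificate of size $S_a:=C(1+|a|)^K$ and radius $1/S_a$. In particular, $f$ is formally s.o.s.
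\end{prop}

The third draws an exact algebraic conclusion from a degree $o(L^2)$. Put
\begin{align*}
\I&:=\{g\in\A\ \vert\ \pm g\preceq uf\mbox{ for some }u\in\Sigma\},\\
\I^*&:=\{g\in\A\ \vert\ |g|\le uf\mbox{ on }\R^n\mbox{ for some }u\in\Sigma\}.
\end{align*}
These are ideals, because every polynomial is a difference of two squares.

\begin{prop}\label{obs}
If $\liminf_{\epsilon\downarrow0}r_f(\epsilon)/L^2=0$, then $f\in(\Sigma\cap\I^*)+\fb$ for every ideal $\fb$ with $\dim_\R\A/\fb<\infty$.
\end{prop}

\section{Degree of the sum of squares approximation}

Recall that $L=\log(1/\epsilon)$. The asymptotics are for fixed $f$ and $\epsilon\downarrow0$.

\begin{theorem}\label{main1}
Let $f\in\R[x_1,\ldots,x_n]$ be nonnegative and not s.o.s.

{\rm (i)} One has $\kappa(f)\ge4$ and
\[
\lim_{\epsilon\downarrow0}\frac{\log r_f(\epsilon)}{\log(1/\epsilon)}=\frac2{\kappa(f)}.
\]

{\rm (ii)} $\kappa(f)=\infty$ if and only if $f$ is formally s.o.s. In that case $r_f(\epsilon)=O(L^K)$ for some $K$, and one can take $K=2$ if $f$ is regular at infinity.

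{\rm (iii)} Always $r_f(\epsilon)\ge(1-o(1))L/\log L$. If $f$ is regular at infinity and has no bad point, then $r_f(\epsilon)\sim L/\log L$.
\end{theorem}

\begin{theorem}\label{main2}
Let $f$ be nonnegative, not s.o.s., and regular at infinity. Assume that $n\le3$, or that $f$ has finitely many real zeros. Then exactly one of the following holds.

{\rm (a)} $f$ has no bad point, and $r_f(\epsilon)\sim L/\log L$.

{\rm (b)} $f$ has a bad point but is formally s.o.s., and $cL^2\le r_f(\epsilon)\le CL^2$.

{\rm (c)} $f$ is not formally s.o.s., and $r_f(\epsilon)=\epsilon^{-2/\kappa(f)+o(1)}$ with $4\le\kappa(f)<\infty$.

Case {\rm (b)} requires infinitely many real zeros.
\end{theorem}

The proofs are given in \S\ref{pfmain1} and \S\ref{pfmain2}.

\begin{corollary}
Let $f$ be nonnegative and not s.o.s. Then $r_f(\epsilon)\sim L/\log L$ in each of the following cases:

{\rm (i)} $n=2$;

{\rm (ii)} the leading form of $f$ is positive definite, and so is the Hessian of $f$ at each real zero (if there is any).
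\end{corollary}
\begin{proof}
In (i), Theorem \ref{sch} shows that $f$ has no bad point and is regular at infinity. In (ii) the zeros are finite in number, $f$ is formally s.o.s. by the Morse lemma, and $f$ is regular at infinity by Lemma \ref{elliptic}. So case (a) holds in both.
\end{proof}

Let $F$ be a positive definite ternary form that is not s.o.s. Then $F+1$ is in case (a) and $F$ is in case (c), as one sees from the terms of highest and of lowest degree. Here is an instance of (b). Like Benoist's nonreal bad point \cite{benoist}, it comes from a curve whose ideal has a square different from its symbolic square.

\begin{example}\label{circles}
Let $n=3$, $u=1+|x|^2$, and
\begin{gather*}
s_1=u-3x_1,\qquad s_2=u-3x_2,\qquad s_3=u-3x_1-3x_2,\\
f=2(s_1^2s_2^2+s_2^2s_3^2+s_3^2s_1^2)+s_1s_2s_3.
\end{gather*}
The leading form is $6|x|^8$. Since $s_1+s_2-s_3=u\ge1$, at each real point some $|s_k|\ge1/3$. Let $i,j$ be the other indices. Then $f-2s_i^2s_j^2=2s_k^2(s_i^2+s_j^2)+s_ks_is_j$ is a quadratic form in $(s_i,s_j)$ whose matrix is positive definite at that point. So $f$ is nonnegative and formally s.o.s.

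Any two of the spheres $s_k=0$ meet in a real circle, on which $f$ vanishes. If $p^2f=\sum g_i^2$, the $g_i$ vanish on these three circles, hence on their complexifications. Near $z=(0,0,\sqrt{-1})$ the $s_k$ are local coordinates, and the complexified circles are the three axes. So each $g_i$ has order at least $2$ at $z$, whereas $f$ has order $3$. Hence $p(z)=0$. Thus $z$ is a bad point, and $r_f(\epsilon)\asymp L^2$.
\end{example}

\begin{example}\label{rational}
{\it Every rational number in $(0,1/2]$ is a value of the limit in Theorem \ref{main1}(i).} Let $G$ be a positive definite quartic form in four variables that is not s.o.s. For integers $k\ge0$, $l\ge1$ put
\[
u(x)=(x_1,x_2,x_3,x_4^l),\qquad f(x)=x_4^{2k}\,G(u(x)).
\]
We claim that $\kappa(f)=4+2k/l$. Take $a=(0,0,0,h^{1/l})$ and set $y_4=0$. Then $f(a+hy)=h^{4+2k/l}G(y_1,y_2,y_3,1)$. As the last factor is not s.o.s., $\delta_N(a,h)\ge c_Nh^{4+2k/l}$ for each $N$.

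Conversely, fix $\eta\in(0,1)$, put $\rho=h^{1-\eta}$, and let $a\in B_M$. If $|u(a)|\ge\rho$, then ${\rm Re}\,G\circ u>0$ on a polydisc of radius $c_M\rho$ about $a$. There $f$ has a bounded holomorphic square root, so $\delta_N(a,h)=O(h^{\eta N})$ by Lemma \ref{analytic}. If $|u(a)|<\rho$, then $f(a+hy)=O(\rho^{4+2k/l})$ on $B_1$, and (\ref{crude}) gives the same bound for $\delta_N(a,h)$. So $(1-\eta)(4+2k/l)$ is admissible.
\end{example}

\begin{example}
{\it Regularity at infinity cannot be dropped, and $K$ in Theorem \ref{main1}(ii) is unbounded, already for $n=3$.} The polynomial $F=x_1^2x_2^2(x_1^2+x_2^2-3)+2$ is positive and not s.o.s. (Motzkin). Put $f(x,t)=F((1+t^2)^mx)$. Since $f$ has no real zero, it has no bad point (see \S\ref{pfmain2}). We claim that $r:=r_f(\epsilon)>\lambda:=(1+L/2)^m$ for small $\epsilon$.

Setting $t=\sqrt{L/2}$ in (\ref{pert}) shows that $F(\lambda x)+2\sqrt\epsilon\,\Theta_r(x)=|q(x)|^2$ for some polynomial vector $q$. If $r\le\lambda$, then Lemma \ref{growth}, with $S=C\lambda^3$, shows that the derivatives of order $9$ of $q(y/\lambda)$ are $O(\lambda^{-1/2})$ on $B_1$. If this happened for arbitrarily small $\epsilon$, Lemma \ref{trunc} would give $F\in\Sigma$.
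\end{example}

\begin{remark}
Two questions remain open. Let $n\ge4$, and let $f$ be formally s.o.s. and regular at infinity, with a bad point. Then $r_f(\epsilon)$ lies between $(1-o(1))L/\log L$ and $CL^2$, but we prove that the order is $L^2$ only when the conclusion of Proposition \ref{obs} fails. Also, we do not know whether a finite $\kappa(f)$ is always rational.
\end{remark}

\section{Proofs}

\subsection{Proof of Proposition \ref{patch}}\label{pfpatch}
Constants here do not depend on $N,h,\delta$. By hypothesis,
\begin{equation}\label{loc}
f(x)+\delta\,\Phi_N(a/N)\,\Phi_N((x-a)/h)=|s_a(x)|^2,
\end{equation}
where $s_a$ is a vector of polynomials of degree at most $N$. We choose it of fixed length and semi-algebraic, hence measurable, in $a$. Let
\[
\chi(y):=\prod_{j=1}^n\nu_N\Big(\frac{\sin y_j}{y_j}\Big)^{2N+1},\qquad
g_a(x):=h^{-n/2}\chi\Big(\frac{x-a}h\Big)s_a(x),
\]
with $\nu_N$ such that $\int\chi^2=1$. Since $(\sin t/t)^{4N+2}\ge c$ for $|t|\le N^{-1/2}$, we have $\nu_N^2\le C\sqrt N$. Also $\int y_j^{4N}\chi^2\le\pi\nu_N^2$, so $\int\Phi_N^2\chi^2\le CN$. Integrating (\ref{loc}) gives
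\begin{equation}\label{avg}
\int|g_a(x)|^2\,da=f(x)+\delta U(x),\qquad
U(x):=\int\Phi_N\Big(\frac{x-hy}N\Big)\Phi_N(y)\chi(y)^2dy.
\end{equation}
The polynomial $U$ has degree $2N$. As $N\ge4$, for fixed $y$ we have
\[
\|(x_j-hy_j)^{2N}\|_*\le(\sqrt{2N}+|y_j|)^{2N}\le N^{2N}(1+y_j^{2N}).
\]
Hence $\|U\|_*\le(n+1)\int\Phi_N^2\chi^2\le CN$.

Next we bound $g_a(z)$ for $z\in\C^n$. Put $w=(z-a)/h$ and $\omega=N/h$. By (\ref{loc}), $|s_a|\le C(1+\|a\|_\infty)^N$ on $a+hB_1$. A polynomial of degree at most $N$ that is bounded by $1$ on $B_1$ is at most $C^N(1+\|w\|_\infty)^N$ at $w$, by its Chebyshev expansion. Since $1+\|a\|_\infty\le(1+\|z\|_\infty)(1+\|w\|_\infty)$, we get
\[
|s_a(z)|\le C^N(1+\|z\|_\infty)^N(1+\|w\|_\infty)^{2N}.
\]
Moreover $|\sin t/t|\le Ce^{|{\rm Im}\,t|}/(1+|t|)$ and $|{\rm Im}\,w_j|\le\|z\|_\infty/h$. Therefore
\[
|g_a(z)|\le C^Ne^{4n\omega\|z\|_\infty}\,h^{-n/2}\prod_j(1+|w_j|)^{-1}.
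\]
So $z\mapsto(g_a(z))_a$ is an entire function with values in $L^2(da)$, of norm at most $C^Ne^{4n\omega\|z\|_\infty}$. Its Taylor coefficients $c_\alpha$ are real, and Cauchy's estimate with radius $|\alpha|/\omega$ gives $\|c_\alpha\|\le C^N(C\omega)^{|\alpha|}/\alpha!$.

Let $r\ge2N$. The polynomial $\sigma:=\sum_{|\alpha|,|\beta|\le r}\langle c_\alpha,c_\beta\rangle x^{\alpha+\beta}$ is s.o.s., and by (\ref{avg}) its part of degree at most $r$ is $f+\delta U$. Thus
\[
\|\sigma-f-\delta U\|_*\le C^N\sum_{k>r}\frac{(C\omega)^k}{\sqrt{k!}}.
\]
As $k!\ge(k/e)^k$, this is at most $2^{-r}$ once $r/\omega^2$ exceeds a constant. Then $\|\sigma-f\|_*\le CN\delta+2^{-r}$, and Lemma \ref{dom} finishes the proof. \qed

\subsection{Proof of Proposition \ref{uniform}}
For fixed $k$ the hypothesis is a first-order statement, since $\dim\A/\fm_a^k$ squares suffice. So it holds over every real closed field $R\supset\R$. Let $a\in R^n$. By Lemma \ref{closed}, $f(a+y)$ is a sum of squares in $R[[y]]$.

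Artin's approximation theorem \cite[Theorem 1.10]{artin} says that a polynomial system over $R[y]$ that is solvable in $R[[y]]$ is solvable in the henselization of $R[y]_{(y)}$. This henselization is a filtered limit of rings $(R[y,t]/(P))_{(y,t)}$, where $t$ is one variable, $P(0)=0$ and $\partial_tP(0)\ne0$. Clearing denominators, we obtain an identity in $R[y,t]$,
\begin{equation}\label{etale}
H^2f(a+y)=\sum_iG_i^2+WP,\qquad P(0)=0,\quad\partial_tP(0)=H(0)=1.
\end{equation}

Let $X_D$ be the set of $a\in\R^n$ that admit a real identity (\ref{etale}) with at most $D$ squares and with $H,G_i,W,P$ of degree at most $D$. These sets increase with $D$ and are defined by first-order formulas. If there were a point $a_D\notin X_D$ for every $D$, then the point $(a_D)_D$ over a nonprincipal ultrapower $R$ of $\R$ would admit no identity (\ref{etale}). Hence $X_D=\R^n$ for some $D$, which we fix.

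Let $\mu(a)$ be the infimum of $\|H\|_1+\|P\|_1+\sum\|G_i\|_1$ over these identities. It is semi-algebraic. It is also locally bounded. Indeed, take an identity at $a$, and let $t(y)$ be the local solution of $P=0$ with $t(0)=0$. Substituting $(y+b,t+t(b))$ and renormalizing gives an identity at $a+b$ that depends continuously on small $b$. By (S1), $\mu(a)\le C(1+|a|)^K$.

Take an identity at $a$ of norm at most $\mu:=\mu(a)+1$, and put $\tau=1/(4\mu)$. For complex $y,t$ with $\|y\|_\infty\le\tau^2$ and $|t|\le\tau$,
\[
|P-t|\le\mu(\|y\|_\infty+|t|^2)\le\tau/2,\qquad|H-1|\le1/4,\qquad|G|\le\mu.
\]
By Rouch\'e's theorem, $P(y,\cdot)$ has exactly one zero $t(y)$ in $|t|<\tau$. It is holomorphic in $y$, and real for real $y$. So $(G/H)(y,t(y))$ is an analytic certificate of radius $\tau^2$ and size $2\mu$. \qed

\subsection{Proof of Proposition \ref{obs}}\label{pfobs}
Along some sequence $\epsilon\to0$ we have $f+\epsilon\Theta_r=\sum_iq_i^2$ with $d\le r=o(L^2)$ and at most $(r+1)^n$ squares. Call a quantity {\it moderate} if it is at most $e^{o(L)}$, and {\it negligible} if it is $O(e^{-cL})$ for some $c>0$, in both cases uniformly in $i$. By Lemma \ref{growth}, the $q_i$ are moderate on compact subsets of $\C^n$.

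{\it Step 1: an ideal $J$.} By Hironaka's theorem \cite{hironaka} there is a proper morphism $\pi:X\to\mathbb A^n_\R$ with $X$ smooth, birational and an isomorphism over $\{f\ne0\}$, such that the divisor of $f\circ\pi$ has smooth irreducible components with normal crossings. Since $f\ge0$, a component $E$ with a real point has even multiplicity $2m_E$. Let $\Delta=\sum m_EE$, summed over these components only. Let $J$ be the kernel of $\A\to H^0(\Delta,\cO_\Delta)$.

If $g\in J$, then $(g^2/f)\circ\pi$ has no pole on $X(\R)$. As $\pi$ is proper, $g^2/f$ is bounded on bounded subsets of $\{f>0\}$, so $g^2\in\I^*$ by (S1). It therefore suffices to show that, modulo $\fb$, $f$ is a sum of squares of elements of $J$.

{\it Step 2: the $q_i$ almost vanish on $\Delta$.} Fix a component $E$ of $\Delta$ and put $m=m_E$. In a small polydisc chart $(t,w)$ of $X(\C)$ in which $E=\{t=0\}$, write $q_i\circ\pi=\sum_ju_j(w)t^j$. We claim that $u_0,\ldots,u_{m-1}$ are negligible on compact sets.

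First take a real chart centred at a real point of $E$. At real points, $|q_i\circ\pi|\le C(|t|^m+\sqrt\epsilon)$. Put $\tau=\epsilon^{1/(2m)}$. For real $w$ and $t\in[-\tau,\tau]$, Cauchy's estimate for the tail of the series gives $|\sum_{j<m}u_j(w)t^j|\le e^{o(L)}\tau^m$. Hence $|u_j(w)|\le e^{o(L)}\tau^{m-j}$, which is negligible for $j<m$.

We now use the two-constants theorem, one variable at a time. If $\Omega$ is a polydisc, $\Omega'\subset\Omega$ is compact, and $U$ is a nonempty open subset of $\Omega$ or of its set of real points, there is $\theta\in(0,1)$ such that
\[
\sup_{\Omega'}|u|\le\big(\sup_U|u|\big)^\theta\big(\sup_\Omega|u|\big)^{1-\theta}
\]
for all bounded holomorphic $u$ on $\Omega$. This proves the claim in the first chart. Where two charts overlap on $E$, the new $u_j$ is a linear combination, with fixed holomorphic coefficients, of derivatives of the old $u_0,\ldots,u_j$. So the same inequality carries the claim from chart to chart. As $E$ is smooth and irreducible and has a real point, $E(\C)$ is connected. The claim follows.

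Near any complex point, $\Delta$ is given by a monomial $\prod t_\nu^{m_\nu}$. A monomial not divisible by it has degree less than $m_\nu$ in some $t_\nu$, so by the claim its coefficient in $q_i\circ\pi$ is negligible. Thus for each closed point $\xi\in\Delta$ and each $l$, the image of $q_i$ in the finite-dimensional space $\cO_{\Delta,\xi}/\fm_\xi^l$ is negligible.

{\it Step 3: descent to $\A/\fb$.} The $\A$-module $H^0(\Delta,\cO_\Delta)$ is finite and contains $\A/J$. By the theorem on formal functions \cite[3.3.2 and 4.1.7]{ega}, its submodules $H^0(\Delta,\fb^k\cO_\Delta)$ define its $\fb$-adic topology. By the Artin--Rees lemma we can therefore fix $k$ such that every $g\in\A$ with image in $H^0(\Delta,\fb^k\cO_\Delta)$ lies in $J+\fb$. By Krull's intersection theorem, the common kernel of all the maps
\[
\A\longrightarrow\cO_{\Delta,\xi}/(\fb^k\cO_{\Delta,\xi}+\fm_\xi^l)
\]
is then contained in $J+\fb$. These maps factor through the finite-dimensional space $\A/\fb^k$, so finitely many of them have the same common kernel. By Step 2, the image of $q_i$ in $\A/(J+\fb)$ is negligible.

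A norm on $\A/\fb$ is dominated by the supremum norm on a fixed complex polydisc. So in $\A/\fb$ the $q_i$ are moderate and the $\Theta_r$ are bounded. We have shown that $q_i$ differs negligibly from an element $v_i$ of the image $V$ of $J$. Hence $\sum\|v_i\|^2$ is moderate and $\|f-\sum v_i^2\|$ is negligible. By Lemma \ref{loj}, $f$ is a sum of squares of elements of $V$ in $\A/\fb$. \qed

\subsection{Proof of Theorem \ref{main1}}\label{pfmain1}

(i) We first show that $4$ is admissible. For $a\in B_M$, let $p_a$ be the cubic Taylor polynomial of $f(a+y)$. Then $p_a+C_M|y|^4\ge0$, by Taylor's formula if $|y|\le1$ and trivially otherwise. By Lemma \ref{quartic}, $p_a+C_M'|y|^4\in\Sigma$. So $f(a+hy)$ differs from an s.o.s. polynomial of degree at most $2d$ by $O(h^4)$ in $l_1$-norm (here $d\ge2$, as $f\notin\Sigma$). Hence $\delta_d(a,h)=O(h^4)$ on $B_M$.

Let $\kappa>0$ be rational and admissible, with a corresponding $N$. The function $a\mapsto\sup_{0<h\le1}h^{-\kappa}\delta_N(a,h)$ is semi-algebraic and bounded on bounded sets. By (S1) and (\ref{crude}), after increasing $N$ we have $\delta_N(a,h)\le Ch^\kappa\Phi_N(a/N)$ for all $a$ and $h$. Proposition \ref{patch}, with $h$ a suitable multiple of $r^{-1/2}$, gives
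\begin{equation}\label{power}
\epsilon_r=O(r^{-\kappa/2}).
\end{equation}

Conversely, let $\beta>0$ and suppose that $f+r^{-\beta}\Theta_r=|q|^2$ for infinitely many $r$. Fix $\eta>0$ and $N\ge d$ with $\eta N\ge\beta+n/2$, and put $h=r^{-1/2-\eta}$. For $a\in B_M$ and $y\in B_1$, the vector $q(a+hy)$ is bounded and its squared norm is $f(a+hy)+O(r^{-\beta})$. By Lemma \ref{growth}, its $y$-derivatives of order $N+1$ are $O(r^{-\beta})$. Lemma \ref{trunc} gives
\[
\sup_{a\in B_M}\delta_N(a,h)=O(r^{-\beta})=O(h^{2\beta/(1+2\eta)})
\]
along a sequence $h\to0$. By (S2) this holds for all small $h$. As $N$ does not depend on $M$ and $\eta$ is arbitrary, $\kappa(f)\ge2\beta$. Together with (\ref{power}), this shows that $\log(1/\epsilon_r)/\log r\to\kappa(f)/2$. Now (i) follows from (\ref{invert}).
\vspace{0.1cm}

(ii) Let $\kappa(f)=\infty$ and write $f+\epsilon_r\Theta_r=\sum q_i^2$. Fix $a\in\R^n$ and $k$. In $\A/\fm_a^k$, Lemma \ref{growth} bounds $\sum\|q_i\|^2$ by a power of $r$, while $\|f-\sum q_i^2\|=O(\epsilon_r)$ decays faster than every power of $r$. By Lemma \ref{loj}, $f\in\Sigma+\fm_a^k$. By Proposition \ref{uniform}, $f$ is formally s.o.s.

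Conversely, let $f$ be formally s.o.s., and let $N$ be large. Proposition \ref{uniform} gives at each $a\in B_{2N}$ an analytic certificate of size $N^K$ and radius $\rho=N^{-K}$. If $f$ is regular at infinity, we can take $\rho\le1$ independent of $N$. Indeed, let $p^2f=|G|^2$, where $p$ has a positive definite leading form. For $a$ outside a fixed cube, $|p|\ge c$ on the unit polydisc about $a$, and we use $G/p$. On the fixed cube we use Proposition \ref{uniform}.

Put $h=\rho/8$. For $a\in B_{2N}$, Lemma \ref{analytic} gives $\delta_N(a,h)\le4^nN^{2K}4^{-N}\le2^{-N}$. For $s:=\|a\|_\infty/N\ge2$, (\ref{crude}) gives $\delta_N(a,h)\le C(Ns)^{2d}\le2^{-N}s^{2N}$. So Proposition \ref{patch} applies with $\delta=2^{-N}$. The choice $N=\lceil2L\rceil$ yields $r_f(\epsilon)\le C(N/\rho)^2$. This proves both upper bounds, and $\kappa(f)=\infty$ follows from (i).
\vspace{0.1cm}

(iii) By (\ref{invert}), it suffices to prove that $\log(1/\epsilon_r)\le(1+o(1))\,r\log r$ always, and that $\log(1/\epsilon_r)\ge(1-o(1))\,r\log r$ under the stated hypotheses.

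Suppose that for some $\eta>0$ we have $f+r^{-(1+3\eta)r}\Theta_r=|q|^2$ for infinitely many $r$. Put $T=r^{1+\eta}$. On $B_T$,
\[
r^{-(1+3\eta)r}\Theta_r\le r^{-(1+3\eta)r}\,n(r+1)\frac{T^{2r}}{r!}\le n(r+1)e^rr^{-\eta r}\to0,
\]
so $|q|\le CT^d$ there. Bernstein's inequality, applied on nested cubes, gives $|\partial^\alpha q|\le C_\alpha T^d(r/T)^{|\alpha|}$ on $B_1$. Fix $N$ with $\eta N>(1+\eta)d$. Lemma \ref{trunc} gives $f+o(1)\Phi_N\in\Sigma$. So $f\in\Sigma$, a contradiction.

Now let $f$ be regular at infinity with no bad point. Choose finitely many denominators $p_j$ without a common complex zero. Add one with a positive definite leading form, multiplied by a power of $1+|x|^2$ so that its degree $D$ is the largest. Then
\[
P:=\sum_jp_j^2\asymp(1+|x|)^{2D}\quad\mbox{on }\R^n,\qquad\sum_jb_jp_j^2=1
\]
for some $b_j\in\A$, by the Nullstellensatz. All derivatives of $P$ are $O(P)$ on $\R^n$. So there is $\rho\in(0,1)$ such that $|P(z)-P({\rm Re}\,z)|\le P({\rm Re}\,z)/2$ whenever $\|{\rm Im}\,z\|_\infty\le\rho$.

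Let $k$ be large, $T=k/\log^2k$, and $\tau=cT^{-2D}\le1$ with $c$ small. On the set $\|{\rm Re}\,z\|_\infty\le2T$, $\|{\rm Im}\,z\|_\infty\le\rho$ we have ${\rm Re}(1/P)\ge2\tau$. There $\psi:=(1/P-\tau)^{1/2}$ is holomorphic and bounded independently of $k$. This set contains the product of the Bernstein ellipses of $[-T,T]$ with parameter $1+\rho/T$, so the Chebyshev coefficients of $\psi$ on $B_T$ are $O((1+\rho/T)^{-|\alpha|})$. Truncation at total degree $k/3$ gives $v\in\A$ with $|v-\psi|\le e^{-c\log^2k}$ on $B_T$. Put
\[
w:=v^2+\tau,\qquad E_j:=b_j(1-wP)=b_jP(\psi^2-v^2).
\]
For large $k$ we have $\deg E_j\le k$ and $|E_j|\le e^{-c\log^2k}$ on $B_T$. Moreover,
\begin{equation}\label{unity}
\sum_j(w+E_j)\,p_j^2=1.
\end{equation}

The Chebyshev polynomials satisfy $\mathsf T_l(t)^2\le1+(2t)^{2l}$ on $\R$, and a nonnegative univariate polynomial is s.o.s. So for $|\alpha|\le k$ the product $\mathsf T_\alpha(y)=\prod_i\mathsf T_{\alpha_i}(y_i)$ satisfies, by Lemma \ref{dom},
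\[
\pm\mathsf T_\alpha\preceq1+\mathsf T_\alpha^2\preceq1+\prod_i\big(1+(2y_i)^{2\alpha_i}\big)\preceq(1+2^n)\,\Phi_k(2y).
\]
The absolute values of the Chebyshev coefficients of $E_j(Ty)$ sum to at most $2^n(k+1)^ne^{-c\log^2k}=o(\tau)$. Hence $-E_j\preceq\tau\Phi_k(2x/T)$. With $V:=\sum_i(2x_i/T)^{2k}$, this gives $w+E_j+V\in\Sigma$. Multiply by $p_j^2f\in\Sigma$ and sum over $j$. By (\ref{unity}), $f+PfV\in\Sigma$. For $r=k+D+d$, Lemma \ref{dom} finally yields
\[
\epsilon_r\le\|PfV\|_*\le C\,(2/T)^{2k}(2r)^r=r^{-(1+o(1))r},
\]
as required. \qed

\subsection{Proof of Theorem \ref{main2}}\label{pfmain2}
The three algebraic conditions are exclusive and exhaustive. By Theorem \ref{main1}, only the lower bound in (b) and the last assertion remain. Neither uses regularity at infinity.

Note first that {\it if $f\in\Sigma+\I$, then $f$ has no bad point}. Indeed, let $f=\sigma+g$ with $\pm g\preceq uf$ and $\sigma,u\in\Sigma$. Then $uf\in\Sigma$ and $(1+u)f=\sigma+(uf+g)\in\Sigma$. So $u$ and $1+u$ are both denominators.

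Let $f$ be formally s.o.s. with a finite, possibly empty, real zero set $Z$. If $g$ vanishes on $Z=\{f\le0\}$, the Positivstellensatz gives $g^{2m}\preceq uf$ for some $m$ and some $u\in\Sigma$. So $\I$ contains $\prod_{a\in Z}\fm_a^k$ for some $k$. By the Chinese remainder theorem, $f\in\Sigma+\I$. Hence $f$ has no bad point, and (b) does not occur.

There are no bad points for $n\le2$, by Theorem \ref{sch}(i). So let $n=3$, and put $\fa:=\{s\in\A\ \vert\ s\I^*\subset\I\}$. Let $\fp$ be a prime ideal of height two, and let $|g|\le uf$ with $u\in\Sigma$. Theorem \ref{sch}(i) gives $s\notin\fp$ with $s^2(uf\pm g)\in\Sigma$, so $s^2g\in\I$. As $\I^*$ is finitely generated, $\fa\not\subset\fp$. Since $n=3$, it follows that $\A/\fa$ has finite dimension over $\R$. By the Artin--Rees lemma, some power $\fb$ of $\fa$ satisfies
\[
\fb\cap\I^*\subset\fa\,\I^*\subset\I.
\]
Suppose that $\liminf r_f(\epsilon)/L^2=0$. Proposition \ref{obs} gives $\sigma\in\Sigma\cap\I^*$ with $f-\sigma\in\fb$. Since $f\in\I^*$, we get $f-\sigma\in\I$, so $f$ has no bad point. Thus a bad point forces $r_f(\epsilon)\ge cL^2$ for small $\epsilon$. \qed

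\section{Appendix}

We prove here three auxiliary lemmas used above. Arguments related to the first, which perturb a given representation in a local ring, can be found in \cite{local}.

\begin{lemma}\label{closed}
Let $R$ be a real closed field and $\fm$ the maximal ideal of $R[[y_1,\ldots,y_n]]$. If a series $F$ is a sum of squares modulo $\fm^l$ for every $l$, then $F$ is a finite sum of squares.
\end{lemma}
\begin{proof}
Let $I_l$ be the ideal generated by $\fm^l$ and by all $g_i$ that occur in some congruence $F\equiv\sum g_i^2$ modulo $\fm^l$. Averaging finitely many congruences gives one with $(g_i)+\fm^l=I_l$. The ideals $I_l$ decrease; let $I$ be their intersection. Since the ring is complete, Chevalley's lemma gives for each $k$ an $l\ge k$ with $I_l\subset I+\fm^k$. So there are $p_i\in I$ with
\[
F\equiv\sum p_i^2\pmod{\fm^k},\qquad I\subset(p_i)+\fm^k.
\]
As $k$ is arbitrary, $F\in I^2$ by Krull's theorem. By the Artin--Rees lemma, fix $k$ with $I\cap\fm^k\subset\fm I$ and $I^2\cap\fm^k\subset\fm I^2$. Then the $p_i$ generate $I$ by Nakayama's lemma, and $F-\sum p_i^2\in\fm I^2$. Thus $F=p^{T}({\rm Id}+Q)p$ for a symmetric matrix $Q$ with entries in $\fm$. The binomial series gives a symmetric square root of ${\rm Id}+Q$.
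\end{proof}

The second lemma is an algebraic relative of the Fefferman--Phong decomposition \cite{fp}. For other results on quartic regularization see \cite{zhu}.

\begin{lemma}\label{quartic}
There is $C=C(n)$ such that, if $\deg p\le3$ and $p+|y|^4\ge0$ on $\R^n$, then $p+C|y|^4\in\Sigma$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a linear form on polynomials of degree at most $4$, positive on nonzero squares, with $\Lambda(1)=1$. We construct a random vector $Y$ with the same moments as $\Lambda$ up to degree $3$ and with $\E|Y|^4\le C\Lambda(|y|^4)$. Then $\Lambda(p)=\E\,p(Y)\ge-C\Lambda(|y|^4)$. The lemma follows by duality, since positive multiples of such forms are dense in the dual cone of the s.o.s. quartics.

The mean $m=\Lambda(y)$ satisfies $|m|^4\le\Lambda(|y|^4)$, and $|y-m|^4\preceq8(|y|^4+|m|^4)$. So we may translate to $m=0$. After a rotation and a dilation, $\Lambda(|y|^4)=1$ and the covariance is diagonal, with entries $1\ge\sigma_1^2\ge\cdots\ge\sigma_n^2>0$. For $i\le j\le k$, Cauchy--Schwarz gives $|\Lambda(y_iy_jy_k)|\le\sigma_k$. To each monomial $w_iw_jw_k$ of the cubic form $\Lambda(\langle w,y\rangle^3)$ apply
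\[
24abc=\sum_{e,e'=\pm1}ee'(a+eb+e'c)^3,\qquad(a,b,c)=(\sigma_jw_i,\sigma_jw_j,\sigma_kw_k).
\]
This writes the form as a sum of at most $4n^3$ terms $\mu\langle w,v\rangle^3$, with
\[
|v|\le3,\qquad|\mu|\,|v|^2\le9,\qquad\langle w,v\rangle^2\le9\sum_l\sigma_l^2w_l^2.
\]
Put $s=1/(36n^3)$. For each term take an independent centred random variable $\xi$ supported on the two roots of $t^2-(\mu/s)t-s$. It has $\E\xi^2=s$, $\E\xi^3=\mu$ and $\E\xi^4=s^2+\mu^2/s$, so $\E|\xi v|^4\le C$. The sum of the vectors $\xi v$ has the required third moments, and covariance at most ${\rm diag}(\sigma_l^2)$. To obtain $Y$, add an independent centred Gaussian vector with the missing covariance.
\end{proof}

\begin{lemma}\label{elliptic}
If the leading form of $f$ is positive definite, then $f$ is regular at infinity.
\end{lemma}
\begin{proof}
Let $F(X)$, $X=(x_0,x)$, be the homogenization of $f$. By the Positivstellensatz, $F\sigma_1=F^{2m}+\sigma_2$ on the unit sphere, with $\sigma_1,\sigma_2$ s.o.s. After averaging over $X\mapsto-X$, these are sums of squares of even and of odd polynomials. Homogenizing with powers of $|X|^2$ gives s.o.s. forms $S_1,S_2$ and a homogeneous identity $FS_1=|X|^{2k}F^{2m}+S_2$. Put $p(x)=(FS_1)(1,x)$. Both $p$ and $pf=f^2S_1(1,x)$ are s.o.s., so $p$ is a denominator. Its leading form $(FS_1)(0,x)$ is at least $|x|^{2k}F(0,x)^{2m}$.
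\end{proof}

\end{document}
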